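# Sharp Error Bounds for Finite Element Methods in Singular Stochastic Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vieten and Stockbridge showed that a finite element discretization of the linear program for a one-dimensional singular control problem converges if the density mesh is refined after the spline grid. We determine the rate of convergence and the necessary relation between the two meshes. Halving each spline cell suffices for all continuous data, and halving a single cell suffices if the diffusion coefficient is continuously differentiable. Equal meshes can give an infeasible program at every level. For data of smoothness $s\in(0,2]$, the optimal value has an error of order $h^s$, and this order cannot be improved. A feedback control read off from the discrete solution is optimal to the same order. No regularity of the optimal control is assumed.

## 1 Introduction

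### 1.1 Motivation and Literature

Let $X$ be a process on a compact interval with dynamics
$$dX_t=b(X_t,u_t)\,dt+\sigma(X_t,u_t)\,dW_t+d\xi_t,\qquad X_0=x_0,$$
where $\xi$ acts at the endpoints through reflections or jumps. The control $u$ should minimize a long-term average or discounted cost, made up of a running cost and a charge for the boundary action.

Dynamic programming treats such problems through the Hamilton–Jacobi–Bellman (HJB) equation. Rates for monotone schemes are due to Krylov [7] and Barles and Jakobsen [2], among others. Abeille, Bouchard and Croissant [1] bound the loss of a control built from a finite difference solution. Pradhan and Yüksel [10] show that piecewise constant feedback controls are nearly optimal.

An alternative is to solve a linear program over occupation measures; see Kurtz and Stockbridge [8]. Rates for other discretizations of such programs were obtained by Korda, Henrion and Jones [6] and by Mohajerin Esfahani et al. [9]. As in [6], our lower bound comes from approximating a solution of the HJB equation by admissible test functions.

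Finite elements were applied to the linear program by Kaczmarek et al. [5]. The closest earlier work is by Vieten and Stockbridge [13], who use cubic splines as test functions and piecewise constant densities. Their Theorem 3.4 gives convergence of the optimal values, under regularity assumptions on the feasible measures. It provides no rate and does not say how fine the density mesh must be. The method was later extended to unbounded state spaces [14]. We know of no earlier rate for it.

This paper analyzes the scheme of [13] and proves the following.

- The optimal values converge without the assumptions on the measures, with an error controlled by second differences of the data. For twice continuously differentiable data the method is of second order, even when the optimal control is discontinuous.
- One refinement of the spline grid is enough. This includes the mesh with a single extra point that is used in the computations of [13].
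- The same bound holds for the true cost of a computed feedback control.
- The rate and the mesh condition are sharp.

Section 2 describes the scheme and the assumptions. Section 3 states and proves the error bounds, and Section 4 gives examples. After a short outlook, Appendix A proves that the discrete program is feasible.

### 1.2 Notation and Formalism

We rescale the state space to $E=[0,1]$. The control space $U$ is a compact interval. The functions $a=\sigma^2/2>0$, $b$ and $c_0\ge0$ are continuous on $E\times U$, and $c_1\ge0$ is continuous on $\{0,1\}\times U$. The discount rate is $\alpha\geq 0$, with $\alpha=0$ for the long-term average criterion. Costs are normalized as in [13]. Set
$$Lf(x,u)=a(x,u)f''(x)+b(x,u)f'(x)+\alpha\,(f(x_0)-f(x)).$$
Each endpoint $e\in\{0,1\}$ is of one of two kinds.

- At a *reflecting* endpoint, $Bf(0,u)=f'(0)$ or $Bf(1,u)=-f'(1)$.
- At a *jump* endpoint, $Bf(e,u)=f(y_e(u))-f(e)$, where $y_e:U\to E$ is affine. This covers both $y_e(u)=e+u$ and fixed targets.

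We consider pairs $\mu=(\mu_0,\mu_1)$, where $\mu_0$ is a probability measure on $E\times U$ and $\mu_1$ is a finite measure on $\{0,1\}\times U$. Put $w_e=\mu_1(\{e\}\times U)$ and
$$\langle\mu,f\rangle=\int Lf\,d\mu_0+\int Bf\,d\mu_1,\qquad J(\mu)=\int c_0\,d\mu_0+\int c_1\,d\mu_1 .$$

**Definition 1.1.** The infinite-dimensional linear program is
$$J^*=\inf_{\mu\in\mathscr M_\infty}J(\mu),\qquad \mathscr M_\infty=\{\mu:\langle\mu,f\rangle=0\text{ for all }f\in C^2(E)\}.$$

Since $\mu_0$ has mass one, this is the program of [13]. Its equivalence with the control problem is the subject of [8]. Our proofs concern only the linear programs.

A *feedback control* $\eta$ consists of a probability kernel $\eta(du|x)$ and two probability measures $\eta^0,\eta^1$ on $U$, which are used at the endpoints. We write $L^\eta$ and $B^\eta_e$ for the averaged operators. Let $\iota(x)=x$ and $\rho(x)=x(1-x)$. Then $B\iota(0,u)\ge0\ge B\iota(1,u)$ and $B\rho\geq0$ for all actions.

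**Definition 1.2.** The control $\eta$, or the pair $(\eta^0,\eta^1)$, is *regular* if
$$B_0^\eta\iota>0>B_1^\eta\iota\qquad\text{and}\qquad B_0^\eta\rho+B_1^\eta\rho>0.$$

In words, both endpoints move the process, and they do not merely pass it to each other. Lemma 3.8 shows that a regular control determines a unique $\mu^\eta\in\mathscr M_\infty$. Its cost is $J(\eta):=J(\mu^\eta)$.

The Green function is $K(x,z)=\min(x,z)\,(1-\max(x,z))$. If $f(0)=f(1)=0$, then
$$f=-\int_0^1K(\cdot,z)f''(z)\,dz.\tag{1.1}$$
For $0<z<1$, the quantity $BK(\cdot,z)$ equals $1-z$, $z$ or $K(y_e(u),z)$. It is concave in $z$, and we extend it continuously to $E$.

Positive constants $c,C$ depend only on the data and may change from line to line. We write $A\asymp A'$ for $cA'\le A\le CA'$.

## 2 Approximation

### 2.1 Discretization

For $n\ge2$, let $N=2^n$, $h=1/N$ and $z_j=jh$. Put $T_j=[z_j,z_{j+1}]$ and $P_j=[z_{j-1},z_{j+1}]$. The hat functions of this grid are $\varphi_0,\dots,\varphi_N$, and $I$ denotes piecewise linear interpolation. On a cell $T_j$ we use the coordinate $t=(x-z_j)/h$.

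Let $\mathscr M_n$ be the set of pairs with $\langle\mu,f\rangle=0$ for all $C^2$ cubic splines $f$ on this grid. Our $n$ is the level called $\tilde q$ in [13]. The $N+3$ B-splines sum to one and $\langle\mu,1\rangle=0$, so any $N+2$ of them give the same constraints.

Let $\mathcal T$ be a partition of $E$ into intervals, called the density mesh. Let $U_k$ be a uniform grid of spacing $k$ that contains both ends of $U$.

**Definition 2.1.** For $0<l\le\infty$, the set $\mathscr M^l_{n,\mathcal T}$ consists of those $\mu\in\mathscr M_n$ such that

- both measures are carried by $E\times U_k$,
- each $\mu_0(\cdot\times\{u\})$ has a density that is constant on the cells of $\mathcal T$, and
- $w_0+w_1\le l$.

The minimum of $J$ over this set is $J^*_{n,\mathcal T}$.

The $(n,m)$-dimensional program of [13] corresponds to the uniform mesh $\mathcal T$ of width $2^{-m}$.

### 2.2 Assumptions

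We call $(\mathcal T,k)$ *admissible* if $|y_e'|k\le\frac12$ at each jump endpoint and one of the following holds.

- **(M1)** $\mathcal T$ refines the uniform mesh of width $h/2$. For dyadic meshes this means $m\ge n+1$.
- **(M2)** $\partial_xa$ exists and is continuous on $E\times U$, and $\mathcal T$ refines a mesh obtained from the spline grid by bisecting one cell contained in $[\frac14,\frac34]$.

The condition on $k$ is automatic if the jump targets are fixed or $U_k$ has at least three points.

For the rate we use one property of the exact program, which is also used in [13, Theorem 1.4 and Remark 2.1].

- **(A)** The infimum $J^*$ is attained.

If $\mathscr M_\infty\neq\emptyset$, weak compactness gives (A) whenever some minimizing sequence has bounded boundary mass. This is the case if $c_1>0$. It is also the case if no jump has length zero and one endpoint never jumps onto the other, as one sees by testing with $\rho$ and $\iota$. Corollary 3.5 gives convergence without (A).

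The error is measured by
$$\varepsilon(h)=h^2+\max_{\gamma\in\{a,b,c_0\}}\ \sup_{x,u,\ 0\le r\le h}|\gamma(x-r,u)-2\gamma(x,u)+\gamma(x+r,u)|,$$
$$\omega(k)=\max_e\,(y_e'k)^2+\max_{\gamma\in\{a,b,c_0,c_1\}}\ \sup_{x,u,\ 0\le r\le k}|\gamma(x,u-r)-2\gamma(x,u)+\gamma(x,u+r)|.$$
The suprema run over arguments in the domain of $\gamma$, and $y_e'=0$ at a reflecting endpoint. Both quantities tend to zero with their arguments. For data in $C^s$ with $0<s\le2$, they are $O(h^s)$ and $O(k^s)$. If the data are affine in $u$ and the targets are fixed, then $\omega=0$.

## 3 Convergence

### 3.1 Statement of the main results

The first result bounds the gain from keeping only the spline constraints.

**Proposition 3.1.** *Assume (A). Every $\mu\in\mathscr M_n$ satisfies $J(\mu)\ge J^*-C\varepsilon(h)$.*

The second bounds the loss from discretizing the measures.

**Proposition 3.2.** *Assume (A). There are $n_0$ and $l_0$ such that, for all $n\ge n_0$ and all admissible $(\mathcal T,k)$, some $\mu\in\mathscr M^{l_0}_{n,\mathcal T}$ satisfies $J(\mu)\le J^*+C(\varepsilon(h)+\omega(k))$.*

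Together they give the main theorem.

**Theorem 3.3.** *Assume (A). There are $n_0$, $l_0$ and $C$, depending only on the data, with the following property. For all $n\ge n_0$, all $l\in[l_0,\infty]$ and all admissible $(\mathcal T,k)$, the discrete program is feasible and*
$$-C\varepsilon(h)\ \le\ J^*_{n,\mathcal T}-J^*\ \le\ C\big(\varepsilon(h)+\omega(k)\big).$$

*Proof.* Combine the two propositions with the inclusions $\mathscr M^{l_0}_{n,\mathcal T}\subset\mathscr M^l_{n,\mathcal T}\subset\mathscr M_n$. ∎

A basic optimal solution has at most $N+4$ nonzero variables, so its density may vanish on many cells of $\mathcal T$. We therefore extract a control by averaging. Given $\mu\in\mathscr M_n$, put $E_j=E\cap[z_j-\frac h2,z_j+\frac h2)$ and
$$\hat\eta(du|x)=\frac{\int_E\varphi_j(y)\,\mu_0(dy\times du)}{\int\varphi_j\,d\mu_0}\quad(x\in E_j),\qquad \hat\eta^e(du)=\frac{\mu_1(\{e\}\times du)}{w_e}.$$
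Where a denominator vanishes, choose any control.

**Theorem 3.4.** *Assume (A). For $n\ge n_0$ and $\mu\in\mathscr M_n$, the control $\hat\eta$ is regular and*
$$0\le J(\hat\eta)-J^*\le C\big(|J(\mu)-J^*|+\varepsilon(h)\big).$$
*In particular, if $\mu$ solves a discrete program as in Theorem 3.3, then $J(\hat\eta)-J^*\le C(\varepsilon(h)+\omega(k))$.*

**Corollary 3.5.** *Assume only that $\mathscr M_\infty\ne\emptyset$, and take $l=\infty$. Then the bound of Proposition 3.1 still holds, and $J^*_{n,\mathcal T}\to J^*$ as $n\to\infty$ and $k\to0$ along any admissible meshes.*

### 3.2 Proofs of the main results

The first three lemmas use only that $a$ and $b$ are measurable, with $0<a_{\min}\le a\le a_{\max}$ and $|b|\le b_{\max}$. Appendix A needs this generality.

**Lemma 3.6.** *Let $\mu\in\mathscr M_n$. Then $\int B\rho\,d\mu_1\le C$ and $\mu_0(T_j\times U)\le Ch$. Moreover, for $f\in C^2(E)$,*
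$$|\langle\mu,f\rangle|\le C\sum_jh\sup_{T_j}|f''-If''|.\tag{3.1}$$

*Proof.* The first claim follows from $\langle\mu,\rho\rangle=0$.

If $f(0)=f(1)=0$, then (1.1) gives $|f'|\le\|f''\|_{L^1}$ and $|f|\le\rho\,\|f''\|_{L^1}$. Hence $|Bf|\le\|f''\|_{L^1}B\rho$, and so
$$\Big|\langle\mu,f\rangle-\int af''\,d\mu_0\Big|\le C\|f''\|_{L^1}.$$
The spline with $f''=\varphi_j$ gives $\int\varphi_j\,d\mu_0\le Ch$, which proves the second claim.

For (3.1), subtract from $f$ the spline that has the same end values and the second derivative $If''$. Then apply the displayed inequality to the difference. ∎

**Lemma 3.7.** *Let $n$ be sufficiently large and let $\mu\in\mathscr M_n$.*

*(i) Both $w_e$ are positive, and the conditional distributions $\eta^0,\eta^1$ of $\mu_1$ form a regular pair. If $\tilde\mu\in\mathscr M_n$ has the same $\eta^0,\eta^1$, then $\tilde w_e\le Cw_e$.*

*(ii) Put $\psi(z)=\alpha K(x_0,z)+\int BK(\cdot,z)\,d\mu_1$ and $\psi_j=\int\psi\varphi_j\,dz$. Then $\psi\ge c\rho$ and*
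$$c\psi_j-Ch^2\le\int\varphi_j\,d\mu_0\le C\psi_j+Ch^2.$$

*Proof.* Fix $\Lambda>0$ with $a_{\min}\Lambda^2\ge b_{\max}\Lambda+\alpha+1$.

(i) The functions $\exp(\Lambda x)$, $\exp(\Lambda(1-x))$ and $\cosh(\Lambda(x-\frac12))$ satisfy $Lf\ge1$. By (3.1), each of them satisfies $\int Bf\,d\mu_1\le-\frac12$ for large $n$.

Put $W_e=w_e|B_e^\eta\iota|$. The first function has $Bf\geq0$ at $0$ and $|Bf|\le C|B\iota|$ at $1$, so $W_1\ge c$. The second gives $W_0\ge c$ in the same way. The third has $|Bf|\le CB\rho$. With Lemma 3.6, this gives
$$w_0B_0^\eta\rho+w_1B_1^\eta\rho\asymp1 .$$
Hence the pair is regular.

The constraint $\langle\mu,\iota\rangle=0$ gives $|W_0-W_1|\le C$, so $W_0\asymp W_1$. Therefore
$$w_0\Big(B_0^\eta\rho+\frac{|B_0^\eta\iota|}{|B_1^\eta\iota|}B_1^\eta\rho\Big)\asymp1.$$
Thus $(\eta^0,\eta^1)$ determines $w_0$ up to a bounded factor, and likewise $w_1$.

(ii) Let $g(x)$ be either $\exp(\Lambda x)-1$ or $1-\exp(-\Lambda x)$, and put
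$$\Gamma_z(x)=g(\min(x,z))\,g(1-\max(x,z)).$$
Then $\Gamma_z\asymp K(\cdot,z)$ and $B\Gamma_z\asymp BK(\cdot,z)$. For $x\ne z$, the expression $a\Gamma_z''+b\Gamma_z'-\alpha\Gamma_z$ is nonnegative for the first choice of $g$ and nonpositive for the second. At $x=z$, the derivative $\Gamma_z'$ jumps by $-\kappa(z)$, where
$$\kappa(z)=g'(z)g(1-z)+g(z)g'(1-z)$$
is smooth and positive on $E$.

The function $f=\int\Gamma_z\varphi_j(z)\,dz$ is in $C^2(E)$, and $f''=-\kappa\varphi_j+\int\Gamma_z''\varphi_j(z)\,dz$. The interpolation error of $f''$ is $O(h)$ on the support of $\varphi_j$ and $O(h^2)$ elsewhere. By (3.1), $\langle\mu,f\rangle=O(h^2)$. That is,
$$\int a\kappa\varphi_j\,d\mu_0=\iint(a\Gamma_z''+b\Gamma_z'-\alpha\Gamma_z)\varphi_j(z)\,dz\,d\mu_0+\Big[\alpha f(x_0)+\int Bf\,d\mu_1\Big]+O(h^2).$$
The bracket is comparable to $\psi_j$. The two choices of $g$ give the two inequalities.

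Summing the upper bound over $j$ gives $\int\psi\,dz\ge c$ for large $n$. Since $\psi$ is concave and nonnegative, $\psi\ge c\rho$ follows. ∎

Existence and uniqueness for fixed controls were studied in [12]. We need a version for arbitrary measurable controls.

**Lemma 3.8.** *Let $\eta$ be regular.*

*(i) If $f\in H^2(E)$ satisfies $L^\eta f\ge0$ almost everywhere and $B^\eta_ef\ge0$ for $e=0,1$, then $f$ is constant.*

*(ii) The triples $(p,w_0,w_1)\in L^2(E)\times\mathbb R^2$ with*
$$\int pL^\eta f\,dx+\sum_ew_eB_e^\eta f=0\quad\text{for all }f\in C^2(E)$$
*form a line. It is spanned by a triple with $p>0$ almost everywhere, $w_0,w_1>0$ and $\int p=1$.*

*(iii) The system $L^\eta f=g$, $B_e^\eta f=g_e$ has a solution in $H^2(E)$ if and only if $\int pg+\sum_ew_eg_e=0$.*

*Proof.* In this proof, $a$ and $b$ denote the averaged coefficients.

(i) Let $z$ be a maximum point of $f$. The function $y=f(z)-f\ge0$ satisfies $ay''+by'\le\alpha y$. If $f'(z)=0$, an integrating factor and Gronwall's inequality give $y\equiv0$.

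Suppose $f$ is not constant. Then it attains its maximum only at endpoints, and there its inward derivative is negative. Such an endpoint $e$ cannot be reflecting. Since $B_e^\eta f\ge0$, almost all jumps from $e$ land on maximum points. By regularity, the other endpoint is then a maximum point too, and the same argument applies to it. Hence $B_0^\eta\rho+B_1^\eta\rho=0$, a contradiction.

(ii), (iii) Consider the map $f\mapsto(L^\eta f,B_0^\eta f,B_1^\eta f)$ from $H^2(E)$ modulo constants to $L^2(E)\times\mathbb R^2$. It is a compact perturbation of $f\mapsto(af'',0,0)$, so it is Fredholm of index $-1$. By (i) it is injective. Its range is therefore the kernel of a single functional $(p,w_0,w_1)$.

Again by (i), the range contains no nonzero nonnegative triple. The functional thus has one strict sign on the convex set of such triples. This gives the asserted positivity. ∎

The normalized triple defines $\mu^\eta$. Conversely, apply Lemmas 3.6 and 3.7 to $\mu\in\mathscr M_\infty$ for all large $n$. They show that $\mu_0$ has a bounded state density and that $\mu=\mu^\eta$ for a regular $\eta$.

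For $v\in H^2(E)$, define
$$S_0=Lv+c_0-J^*,\qquad S_1=Bv+c_1,\qquad F=\frac{J^*-c_0-bv'-\alpha(v(x_0)-v)}{a}.$$
Then $S_0=a(v''-F)$. Whenever the integrals are defined,
$$J(\mu)-J^*=\int S_0\,d\mu_0+\int S_1\,d\mu_1-\langle\mu,v\rangle.\tag{3.2}$$
The next proof uses Howard's policy improvement argument [4].

**Lemma 3.9.** *Assume (A). There is $v\in C^2(E)$ with*
$$v''(x)=\max_{u\in U}F(x,u)\quad(x\in E),\qquad S_1\ge0.\tag{3.3}$$
*Moreover, there is a regular pair of actions $u^0,u^1\in U$ with $S_1(e,u^e)=0$.*

*Proof.* Let $\mu^\eta$ be a minimizer. By Lemma 3.8(iii), there is $v\in H^2(E)$ for which the $\eta$-averages of $S_0$ and $S_1$ vanish. For every regular $\eta'$ we have $\langle\mu^{\eta'},v\rangle=0$, because $C^2$ is dense in $H^2$.

Suppose that $S_0(\cdot,u)<0$ on a set of positive measure, for some rational $u$. Switch to $u$ on that set. The new density is positive almost everywhere, so by (3.2) the new cost is less than $J^*$. This is impossible.

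Hence $\min_uS_0(x,u)=0$ for almost every $x$, that is, $v''=\max_uF$ almost everywhere. The right side is continuous, so $v\in C^2(E)$.

If $S_1(e,u)<0$, replace $\eta^e$ by $\frac12(\eta^e+\delta_u)$. This preserves regularity and again lowers the cost. Thus $S_1\ge0$, and $S_1(e,\cdot)$ vanishes on the support of $\eta^e$. Choose $u^e$ in that support with $B\iota(e,u^e)\ne0$ and, where possible, with $B\rho(e,u^e)>0$. This pair is regular. ∎

Even for smooth data, $v''$ can have corners where the optimal control switches. However, (3.3) makes $v''$ nearly convex, so these corners contribute little on average.

We use Whitney's inequality [3]: a continuous function on an interval differs from its linear interpolant by at most the supremum of its absolute second differences on that interval.

**Lemma 3.10.** *Let $v$ satisfy (3.3), and write $\varepsilon=\varepsilon(h)$. For $1\le j\le N-1$ there are $u_j\in U$ and $\varepsilon_j\ge\varepsilon$ with $\sum_jh\varepsilon_j\le C\varepsilon$, such that the following hold.*

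*(i) On $P_j$ we have $S_0(\cdot,u_j)\le C\varepsilon_j$, and $v''$ is within $C\varepsilon_j$ of an affine function.*

*(ii) Put $\bar\varepsilon_j=\varepsilon_{j-1}+\varepsilon_j+\varepsilon_{j+1}$ for $2\le j\le N-2$, and $\bar\varepsilon_j=\sqrt\varepsilon$ for $j\in\{0,1,N-1,N\}$. Then $\sum_jh\bar\varepsilon_j\le C\varepsilon$, and*
$$S_0(x,u)\le C\big(S_0(y,u)+\bar\varepsilon_j\big)\qquad\text{for }x,y\in\operatorname{supp}\varphi_j,\ u\in U.$$

*Proof.* All differences below have step $r\le h$, and all bounds are uniform in $u$. Call a function *tame* if it is bounded by $C$ and its second differences are $O(\varepsilon)$.

For tame $\gamma$, summation gives
$$\gamma(x\pm Mr)-\gamma(x)=M\big(\gamma(x\pm r)-\gamma(x)\big)+O(M^2\varepsilon).$$
Take $M=\lceil\varepsilon^{-1/2}/4\rceil$. Then $Mh\le\frac12$, so one of the two directions stays in $E$. It follows that first differences of $\gamma$ are $O(\sqrt\varepsilon)$; this is Marchaud's argument [3]. Consequently, products of tame functions are tame, and so is $1/a$.

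Since $v$ and $v'$ are Lipschitz and $h\le\sqrt\varepsilon$, first differences of $F$ are $O(\sqrt\varepsilon)$. The same then holds for $v''=\max_uF$. So second differences of $v'$ are $O(h\sqrt\varepsilon)=O(\varepsilon)$, and $F(\cdot,u)$ is tame. By Whitney's inequality, $F(\cdot,u)$ is within $C\varepsilon$ of an affine function on every interval of length at most $4h$.

(i) Let $u_j$ maximize $F(z_j,\cdot)$, and put
$$H_j=v''-F(\cdot,u_j)=\max_u\big(F(\cdot,u)-F(\cdot,u_j)\big)\ge0.$$
Each function under the maximum is within $C\varepsilon$ of an affine function on $P_j$, and $H_j(z_j)=0$. Therefore
$$\sup_{P_j}H_j\le H_j(z_{j-1})+H_j(z_{j+1})+C\varepsilon\le\Delta_j+C_1\varepsilon,$$
where $\Delta_j=v''(z_{j-1})-2v''(z_j)+v''(z_{j+1})$.

Set $\varepsilon_j=\Delta_j+(C_1+1)\varepsilon$. The sum of the $\Delta_j$ telescopes to two first differences of $v''$. Hence
$$\sum_jh\varepsilon_j\le Ch\sqrt\varepsilon+C\varepsilon\le C\varepsilon.$$
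Both claims in (i) follow from $0\le H_j\le\varepsilon_j$ on $P_j$.

(ii) For the four extreme indices, use the bound on first differences of $v''-F$.

For the other indices, the intervals $P_{j-1},P_j,P_{j+1}$ overlap in whole cells. By (i), the nonnegative function $v''-F(\cdot,u)$ is therefore within $C\bar\varepsilon_j$ of an affine function on $[z_{j-2},z_{j+2}]$. Adding $C\bar\varepsilon_j$ makes this affine function nonnegative on that interval. Its values on $P_j$ then differ by a factor of at most $3$, which gives the claim. ∎

*Proof of Proposition 3.1.* Lemma 3.10(i) and (3.1) give $|\langle\mu,v\rangle|\le C\varepsilon(h)$. By (3.2), every $\mu\in\mathscr M_n$ satisfies
$$\Big|J(\mu)-J^*-\int S_0\,d\mu_0-\int S_1\,d\mu_1\Big|\le C\varepsilon(h).\tag{3.4}$$
Both $S_0$ and $S_1$ are nonnegative, and the claim follows. ∎

Estimate (3.4) reduces the upper bound to feasibility. Any discrete solution that uses good controls will do, and its density need not be estimated further.

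*Proof of Proposition 3.2.* For $u\in U$, let $\pi_u$ be the probability measure with mean $u$ on the two neighboring points of $U_k$. Second differences of $S_0$ and $S_1$ in $u$, with step at most $k$, are $O(\omega(k))$. By Whitney's inequality,
$$\int S_i(x,\cdot)\,d\pi_u\le S_i(x,u)+C\omega(k),\qquad i=0,1.$$

The intervals $P_j$ with $j$ odd tile $E$. Use the control $\pi_{u_j}$ on each of them, and $\pi_{u^e}$ at the endpoint $e$. Lemma A.1 provides $\mu\in\mathscr M^{l_0}_{n,\mathcal T}$ with these conditional distributions. By Lemmas 3.6, 3.9 and 3.10,
$$\int S_0\,d\mu_0\le C\sum_{j\text{ odd}}h\big(\varepsilon_j+\omega(k)\big)\le C\big(\varepsilon(h)+\omega(k)\big),\qquad\int S_1\,d\mu_1\le Cl_0\,\omega(k).$$
Now apply (3.4). ∎

*Proof of Theorem 3.4.* Enlarge $n_0$ so that Lemma 3.7 applies. Then $\hat\eta$ is regular, and $\tilde\mu=\mu^{\hat\eta}$ satisfies $\tilde w_e\le Cw_e$. Hence $\int S_1\,d\tilde\mu_1\le C\int S_1\,d\mu_1$ and $\tilde\psi\le C\psi$.

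Put $M_j=\int\varphi_j\,d\mu_0$. Applying Lemma 3.7(ii) to both pairs gives
$$\tilde\mu_0(E_j\times U)\le2\int\varphi_j\,d\tilde\mu_0\le C(\psi_j+h^2)\le C(M_j+h^2).$$
Since $\psi\ge c\rho$, we have $M_j\ge h^2$ for all but a bounded number of indices. The exceptional indices contribute $O(h^2)$ to $\int S_0\,d\tilde\mu_0$.

For the other indices, $\tilde\mu_0(E_j\times U)\le C\min(M_j,h)$. Integrate Lemma 3.10(ii) against $\varphi_j(y)\mu_0(dy\times du)/M_j$. For $x\in E_j$ this gives
$$\int S_0(x,u)\,\hat\eta(du|x)\le\frac C{M_j}\int\varphi_jS_0\,d\mu_0+C\bar\varepsilon_j.$$
Integrating over $E_j$ and summing over $j$, we obtain $\int S_0\,d\tilde\mu_0\le C\int S_0\,d\mu_0+C\varepsilon(h)$. The result follows from (3.2) for $\tilde\mu$ and (3.4) for $\mu$. ∎

*Proof of Corollary 3.5.* For $\theta\in(0,1]$, the problem with boundary cost $c_1+\theta$ satisfies (A). Its value $J^\theta$ decreases to $J^*$ as $\theta\downarrow0$. Theorem 3.3 gives $\limsup J^*_{n,\mathcal T}\le J^\theta$, and hence $\limsup J^*_{n,\mathcal T}\le J^*$.

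Let $v_\theta$ be the function from Lemma 3.9, normalized by $v_\theta(0)=0$. It satisfies $\|v_\theta''\|_\infty\le C(1+\|v_\theta'\|_\infty)$.

Suppose $\|v_\theta'\|_\infty$ were unbounded. Then a subsequence of $v_\theta/\|v_\theta'\|_\infty$ would converge in $C^1$, and weakly in $H^2$, to a nonconstant $f$. For any fixed regular $\eta$, this limit would satisfy $L^\eta f\ge0$ and $B_e^\eta f\ge0$. That contradicts Lemma 3.8(i).

So a subsequence of $v_\theta$ converges in $C^1$ as $\theta\downarrow0$, and by the equation also in $C^2$. The limit satisfies (3.3) for the original problem. This is all that the proof of Proposition 3.1 requires. ∎

## 4 Examples

### 4.1 Modified Bounded Follower and Particle Problem

The first example of [13] has constant $a$, $b=u$, $c_0=x^2$, a reflection at $0$ and a jump from $1$ to $0$. Thus $\varepsilon(h)=3h^2$ and $\omega=0$. It is computed there with two control values and with one extra mesh point in the middle of the interval. This is case (M2). Theorems 3.3 and 3.4 give errors of order $h^2$ for both the value and the control.

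For the particle problem of [13], on any admissible mesh, the errors are $O(h^2+k^2)$.

### 4.2 Sharpness of the Mesh Conditions

In the remaining examples, $\alpha=0$, $c_1=0$, and both endpoints reflect.

**Equal meshes.** Let $a=b=1$. We claim that *the discrete program is infeasible for every $n$ and every $m\le n$.*

It suffices to treat $m=n$. In terms of $g=f'$, the constraints read
$$\sum_jp_j\int_{T_j}(g'+g)\,dx+w_0g(0)-w_1g(1)=0$$
for all $C^1$ quadratic splines $g$. These form a space of dimension $N+2$. We show that the $N+2$ functionals $\int_{T_j}(g'+g)$, $g(0)$ and $g(1)$ are linearly independent. This forces $p=0$, which is not a probability density.

Suppose that all of them vanish at $g$, and write $g_j=g(z_j)$. Quadratic $C^1$ splines satisfy Simpson's rule $\int_{P_j}g=\frac h3(g_{j-1}+4g_j+g_{j+1})$. Hence $Z_j=(-1)^jg_j$ obeys
$$(3+h)Z_{j+1}=4hZ_j+(3-h)Z_{j-1},\qquad Z_0=Z_N=0.$$
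The coefficients are positive, so $Z_1\ne0$ would imply $Z_N\ne0$. Thus all $g_j$ vanish. Then $g$ has zero mean and zero end values on each cell, so $g=0$.

In particular, the level $M$ in [13, Theorem 3.4] has to depend on $n$, as it does in the proof given there.

**Rough diffusion coefficients.** For $0<s<1$, the hypothesis on $a$ in (M2) *cannot be weakened to $a\in C^s$.* Take $b=0$ and
$$a(x)=2+\sum_iN_i^{-s}\cos(\pi N_ix).$$
Here the $N_i$ are powers of two, growing so fast that $\sum_iN_i^{-s}\le1$ and $\sum_{i<r}N_i^{1-s}=o(N_r^{1-s})$. Then $a\in C^s$.

Let $N=N_r$, bisect one cell in $[\frac14,\frac34]$, and suppose the program is feasible. The constraints give $w_0=w_1=w\in[1,3]$ and make $D=ap-w$ orthogonal to all hat functions. In particular, $\int_0^{1/4}p\ge c$.

Put $\beta_j=\int_{T_j}Dt\,dx$ and $\beta_{-1}=0$. For $T_j\subset[0,\frac14]$, orthogonality gives
$$\beta_j+\beta_{j-1}=p_j\int_{T_j}a\,(2t-1)\,dx=p_jh^{1+s}\big((-1)^{j+1}4/\pi^2+o(1)\big).$$
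Indeed, the higher frequencies are even about the midpoint of $T_j$, and the lower ones have Lipschitz constant $o(h^{s-1})$. Taking the alternating sum yields $|\beta_{N/4-1}|\ge ch^s$. But Lemma 3.6 gives $|\beta_j|\le Ch$. So the program is infeasible for all large $r$.

### 4.3 Sharpness of the Rate

Let $0<s\le2$, $a=1$, $b=0$, $U=[0,1]$ and $k\le h$. Every pair in $\mathscr M_\infty$ has the uniform state density. In both examples below, $\varepsilon(h)+\omega(k)=O(h^s)$.

**Coarse density meshes.** Take $c_0=|x-u|^s$. The control $u=x$ gives $J^*=0$. On an interval of length at least $h/2$, the mean of $|x-u|^s$ is at least $(h/4)^s/(s+1)$ for every $u$. So for $m=n+1$, and for the mesh with one extra point,
$$J^*_{n,\mathcal T}-J^*\ge\frac{(h/4)^s}{s+1}.$$

**Fine density meshes.** Let $m\ge n+2$ and $l\geq2$. Let $\chi$ be the $1$-periodic function that equals $1$ on $[\frac14,\frac34]$ and $-1$ on the rest of $[0,1]$. On each spline cell, $\chi(x/h)$ is orthogonal to affine functions. Hence $p=1+\chi(x/h)$ with $w_0=w_1=1$ is feasible, and
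$$J^*_{n,\mathcal T}-J^*\le\int_0^1c_0(x)\chi(x/h)\,dx$$
whenever $c_0$ does not depend on $u$.

For $s=2$ take $c_0=x^2$. The right side is then $-h^2/16$.

For $s<2$ take $c_0=\sum_{i\ge0}2^{-is}(1+\cos(2\pi2^ix))$. The frequencies of $\chi(x/h)$ are the odd multiples of $2^n$, so only $i=n$ contributes. The right side is $-2h^s/\pi$.

The order $h^s$ in Theorem 3.3 is therefore optimal for every $s\in(0,2]$, however $m\ge n+1$ is chosen. The order $h^2$ cannot be improved even for polynomial data.

## 5 Outlook

The thresholds $n_0$ and $l_0$ come from a compactness argument, and explicit values would be useful in practice. Proposition 3.1 and Theorem 3.4 hold for arbitrary measures that satisfy the spline constraints. For other density elements, only the feasibility result of Lemma A.1 would have to be proved again.

We have not treated unbounded state spaces or side constraints as in [14], nor singular action in the interior. Higher dimensions would need a substitute for the representation of $v''$ in (3.3).

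## Appendix A: Additional proofs

**Lemma A.1.** *Let $u^0,u^1$ be a regular pair of actions. There are $n_0$ and $l_0$ with the following property. Let $n\ge n_0$ and let $(\mathcal T,k)$ be admissible. Let $\eta$ be a feedback control carried by $U_k$ that is constant on each $P_j$ with $j$ odd and has $\eta^e=\pi_{u^e}$. Then some $\mu\in\mathscr M^{l_0}_{n,\mathcal T}$ has the conditional distributions $\eta$.*

*Proof.* We argue by compactness, as is classical for non-coercive Galerkin problems [11]. It suffices to consider the coarsest meshes allowed in (M1) and (M2).

If the lemma fails, there is a sequence of instances with $n\to\infty$, all of the same mesh type, that admit no such $\mu$ with boundary mass at most $n$. We construct solutions with bounded boundary mass along a subsequence, which is a contradiction.

We suppress the index $n$ and write $a,b,B_e$ for the averages under $\eta$. The symbol $o(1)$ refers to $n\to\infty$.

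*Step 1: A signed solution.* Let $p$ be constant on the cells of $\mathcal T$ and let $w_0,w_1\in\mathbb R$, with no sign conditions. Put
$$\Phi(f)=\int pL^\eta f\,dx+\sum_ew_eB_ef,$$
$$Q(z)=\int_0^zbp-z\int_0^1bp+\alpha\int\big(K(x_0,z)-K(x,z)\big)p(x)\,dx+\sum_ew_eB_eK(\cdot,z),\tag{A.1}$$
and $D=ap-Q$. By (1.1),
$$\Phi(f)=\int Df''\,dx+(f(1)-f(0))\,\Phi(\iota),\qquad f\in C^2(E).\tag{A.2}$$

We impose $\Phi(\iota)=0$ together with an orthogonality condition on $D$.

- In case (M1), $D$ must be orthogonal to the affine functions on each $T_j$. This gives $2N+1$ equations in $2N+2$ unknowns.
- In case (M2), $D$ must be orthogonal to all $\varphi_j$. This gives $N+2$ equations in $N+3$ unknowns.

In either case there is a solution with $\|p\|_\infty+|w_0|+|w_1|=1$. By (A.2), it satisfies all spline constraints. It remains to show that it has one sign and that $|\int p|$ stays away from zero.

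By (A.1), $Q'=bp+V$, where $V$ is bounded and has total variation at most $C$. In particular, $Q$ is uniformly Lipschitz. Also, $Q(e)=w_e$ at a reflecting endpoint and $Q(e)=0$ at a jump endpoint.

*Step 2: $\|D\|_\infty\to0$.* On each half of a bisected cell, $D$ oscillates by $o(1)$. If both $\int_{T_j}D\,dx$ and $\int_{T_j}Dt\,dx$ are $o(h)$, a fixed invertible $2\times2$ system shows that $D=o(1)$ on that cell. This settles case (M1).

In case (M2), consider the cells to the left of the bisected one. Put $\beta_j=\int_{T_j}Dt\,dx$ and $\beta_{-1}=0$. Orthogonality gives $\int_{T_j}D(1-t)\,dx=-\beta_{j-1}$. With an integration by parts, we obtain
$$\int_{T_j}D\,dx=\beta_j-\beta_{j-1},\qquad\beta_j+\beta_{j-1}=h\int_{T_j}D'\,t(1-t)\,dx.\tag{A.3}$$
Inside each cell,
$$D'=\vartheta D+(\vartheta Q-V),\qquad\vartheta=(\partial_xa-b)/a.$$
Thus $D'$ is bounded there, and
$$\sup_{T_j}|D|\le(|\beta_j|+|\beta_{j-1}|)/h+Ch.\tag{A.4}$$

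Take the alternating sum of the second identity in (A.3), and group the cells in pairs $T_{2i},T_{2i+1}$. The control is constant on each pair, so $\vartheta Q$ oscillates there by $o(1)$. The oscillations of $V$ sum to at most $C$. The terms $\vartheta Q-V$ therefore contribute
$$h^2\big(N\,o(1)+C\big)=o(h),$$
including a possible unpaired cell. Using (A.4) for the terms $\vartheta D$, we get
$$\frac{|\beta_j|}h\le o(1)+Ch\sum_{i\le j}\frac{|\beta_i|}h.$$
The discrete Gronwall inequality gives $\beta_j=o(h)$ uniformly in $j$. By (A.4), $D=o(1)$ on these cells.

The cells to the right are handled symmetrically. Orthogonality to the two hat functions that meet the bisected cell then shows that both moments of $D$ on that cell are $o(h)$. So $D=o(1)$ there as well.

*Step 3: The limit.* Pass to a subsequence along which

- $Q\to Q_\infty$ uniformly and $w_e\to w_{e,\infty}$,
- $\eta^e$ converges weakly, and
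- $1/a$ and $b/a$ converge weak-$*$ in $L^\infty$.

Write the last two limits as $1/a_\infty$ and $b_\infty/a_\infty$. The coefficients $a_\infty,b_\infty$ obey the same bounds as $a,b$.

The limiting boundary pair is regular. Indeed, $B\iota$ is affine in $u$, so $B_e\iota=B\iota(e,u^e)$ is unchanged. The jump targets from $e$ lie in an interval of length at most $\frac12$ and have mean $y_e(u^e)$. Hence they can all lie in $\{0,1\}$ only if $y_e(u^e)$ does.

We have $p=(Q+D)/a$, and $\Phi(f)\to0$ for all $f\in C^2(E)$ by (A.2). So $(Q_\infty/a_\infty,w_{0,\infty},w_{1,\infty})$ solves the equation of Lemma 3.8(ii) for the limiting coefficients. It is nonzero, because $1\le C\|Q\|_\infty+|w_0|+|w_1|+o(1)$.

After a change of sign, $Q_\infty\ge0$ and $w_{e,\infty}>0$. Normalize this limit and apply Lemma 3.7(ii) to it on arbitrarily fine grids. This shows that $Q_\infty\ge2c_*\rho$ for some $c_*>0$. At a reflecting endpoint, $Q_\infty(e)=w_{e,\infty}>0$.

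Consequently, for large $n$ we have $w_e>0$, the integral $\int p$ is bounded below by a positive constant, and $p>0$ outside any fixed neighborhood of the jump endpoints.

*Step 4: Positivity near a jump endpoint.* By symmetry, let this endpoint be $0$. Fix a small $d\in(0,\frac14)$; the constants below do not depend on $d$. Since $Q(0)=0$, Step 2 gives $|p|\le Cd$ on $[0,d]$ for large $n$. Write
$$Q=\Psi+R,\qquad R(z)=\int_0^z\Big(bp(x)+\alpha\int_0^xp\Big)dx.$$
By (A.1) and the signs found in Step 3, $\Psi$ is concave. It vanishes at $0$ and has a Lipschitz constant $C_2$ independent of $n$.

On $[0,d]$ we have $|R'|\le Cd$. For small $d$ and large $n$, it follows that $|R'|\le c_*/80$ on $[0,d]$ and that $\Psi(d)\ge c_*d/2$. Put $d'=\min(d/2,\ c_*d/(4C_2))$. Concavity gives $\Psi'\ge c_*/4$ on $[0,d']$. On this interval, therefore,
$$|Q-\Psi|\le\Psi/20,\qquad Q'\ge c_*/5.\tag{A.5}$$

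Consider case (M1), and let $T_j\subset[0,d']$. In the coordinate $t$, let $\tau_-=\frac14+o(1)$ and $\tau_+=\frac34+o(1)$ be the barycenters of $a\,dx$ on the two halves of $T_j$. Orthogonality of $D$ to $t-\tau_-$ shows that the value of $p$ on the right half has the sign of $\int_{T_j}Q\,(t-\tau_-)\,dx$.

The barycenter of a nonnegative concave function lies in the middle third of its interval. By (A.5),
$$\int_{T_j}Q\,(t-\tau_-)\,dx\ge\Big(\frac13-\frac14-\frac1{20}-o(1)\Big)\int_{T_j}\Psi\,dx>0.$$
The left half is treated in the same way with $\tau_+-t$.

In case (M2), put
$$s_j=p_j\int_{T_j}a\varphi_j,\qquad r_j=\frac{\int_{T_j}a\varphi_{j+1}}{\int_{T_j}a\varphi_j}=1+O(h),\qquad q_j=\int Q\varphi_j,$$
with $s_{-1}=0$ and $r_{-1}=1$. The orthogonality conditions read $s_j+r_{j-1}s_{j-1}=q_j$. In particular, $s_0=q_0>0$.

If $z_{j+2}\le d'$, then (A.5) gives $q_{j+1}-q_j\ge c_*h^2/10$. Also, $|s_j|\le Cdh$. Subtracting consecutive equations yields
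$$s_{j+1}-s_{j-1}=q_{j+1}-q_j-(r_j-1)s_j+(r_{j-1}-1)s_{j-1}\ge(c_*/10-Cd)\,h^2>0$$
for small $d$. By induction, all these $s_j$ are positive.

In both cases $p>0$ on $[0,d'/2]$ for large $n$, and by Step 3 it is positive on all of $E$. Dividing $(p,w_0,w_1)$ by $\int p$ gives a feasible pair with bounded boundary mass. This is the required contradiction. ∎
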